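\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\tcut}{t_{\mathrm{cut}}}

\title{Time-minimal control of dissipative two-level quantum systems: The cut time in the integrable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-minimal control of the two-level Lindblad equation with equal population relaxation rates. For all dissipative parameters, we determine the cut time of every extremal which turns around the axis of the Bloch ball. Such an extremal stays on the boundary of the accessibility set in fixed time exactly until its first symmetric Maxwell time. This is also its cut time when the dissipation is not too anisotropic. Beyond a sharp threshold, some extremals are cut earlier by abnormal ones, and the minimum time is discontinuous.
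\end{abstract}

\noindent\textbf{Keywords.} Optimal control, cut time, conjugate points, abnormal extremals, quantum control\\

\noindent\textbf{AMS classification.} 49K15, 81Q93

\section{Introduction}
When the two population relaxation rates of a two-level quantum system coincide, the Lindblad equation for the Bloch vector $q=(x,y,z)$ reads
\begin{equation}\label{sys}
\dot x=-\Gamma x+u_2z,\qquad \dot y=-\Gamma y-u_1z,\qquad \dot z=-\gamma_+z+u_1y-u_2x ,
\end{equation}
where $\Gamma\geq\gamma_+/2>0$ and $u_1^2+u_2^2\leq1$. The problem is to steer a state $q_0\neq0$ to a state $q_1$ in minimum time. This is the \emph{integrable case} of Bonnard and Sugny \cite{BS}. We set
\[
\kappa=\Gamma-\gamma_+,\qquad m=\gamma_+/\Gamma\in\,]0,2].
\]

The system is invariant under rotations about the $z$-axis. If $q_0$ lies on this axis, the problem reduces to the planar one studied in \cite{SKJ,BCS}; see also \cite{WWG}. If $\kappa=0$, it reduces to the Grusin metric on the sphere, whose cut loci are computed in \cite{BCST}. We therefore assume that $\kappa\neq0$ and that $q_0$ is off the axis. The synthesis is then three-dimensional, and its main constituents are the extremals which turn around the axis. We call them \emph{rotating}.

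In \cite{BS}, these extremals are shown to be locally optimal up to their first conjugate time, under generic assumptions, and this time is computed numerically. It is also proved there that an extremal oscillating across the equator meets a second one after half a period, which bounds the cut time from above. The study is continued in \cite{BCS,BSS} with shooting and continuation methods. Related problems with unbounded controls are treated in \cite{LPZ,Mal}. To our knowledge, the cut time of the rotating extremals has not been determined for any $\kappa\neq0$.

Let $t_M$ be the smaller of the half period and the time needed to make half a turn around the axis. We prove three results.
\begin{itemize}
\item For all parameters, a rotating extremal has no conjugate point before $t_M$. It lies on the boundary of the accessibility set in time $t$ for $t<t_M$, and in its interior for $t>t_M$ (theorem \ref{thA}).
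\item For all parameters, the cut time of a normal rotating extremal is $\min(t_M,t_a)$, where $t_a$ is the first time at which it meets a point already visited by an abnormal extremal. For abnormal extremals, the zero of an elliptic integral also enters the minimum (theorem \ref{thB}).
\item The cut time is always $t_M$ if and only if $|\kappa|\leq\kappa_*(m)$, where the threshold $\kappa_*(m)\in\,]\sqrt2,2[$ is defined by the monotonicity of one elliptic integral. The range $|\Gamma-\gamma_+|\leq\sqrt2$ is the largest one valid for every $m$ (theorem \ref{thC}).
\end{itemize}
In particular, the synthesis changes before the value $|\kappa|=2$ at which the drift can no longer be compensated. The time $t_a$ and the threshold are given by equations in elliptic integrals, not in closed form.

Our method is to maximize the longitude with all other coordinates prescribed, a device used in another setting in \cite{BBG}. We then follow the classical scheme of Maxwell points, conjugate points and a covering argument \cite{AS,Sach}. The main new ingredient is a sign computation, valid as long as the longitude varies by less than $\pi$.

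Section \ref{s2} recalls the maximum principle, and section \ref{s3} integrates the extremals. Conjugate points are excluded in section \ref{s4}. The accessibility set in fixed time is studied in section \ref{s5}, and the time-minimal synthesis in section \ref{s6}.

\section{Preliminaries in geometric control}\label{s2}
Write (\ref{sys}) as $\dot q=F_0+u_1F_1+u_2F_2$. For an adjoint vector $\mathbf p$, put
\[
H_i=\langle\mathbf p,F_i(q)\rangle,\qquad Q=(H_1^2+H_2^2)^{1/2},\qquad H=H_0+Q .
\]
An \emph{extremal} is a trajectory together with a non-zero solution $\mathbf p$ of the adjoint equation such that $u_1H_1+u_2H_2=Q$ almost everywhere. Along it $H$ is constant. It is \emph{normal} if $H>0$ and \emph{abnormal} if $H=0$. By weak compactness of the controls, a sequence of extremals whose initial data converge, with $\mathbf p(0)\neq0$ in the limit, has a subsequence converging locally uniformly to an extremal.

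Let $A_t$ be the set of points accessible from $q_0$ in time exactly $t$, and let $A_{\leq t}=\bigcup_{\tau\leq t}A_\tau$. These sets are compact by Filippov's theorem. Hence the minimum time $T_{\min}$ is lower semicontinuous, and is attained when finite. We use the maximum principle in the following forms \cite[Chapter 12]{AS}.

\begin{proposition}\label{pmp}
Let $q$ be a trajectory on $[0,T]$ starting from $q_0$.
\begin{enumerate}
\item If $q(T)\in\partial A_T$, then $q$ is extremal.
\item If $q$ is time-minimal, then it is extremal with $H\geq0$.
\item If $q(T)\in\partial A_{\leq T'}$ for some $T'>T$, then $q$ is extremal with $H=0$.
\end{enumerate}
\end{proposition}

\begin{definition}
The cut time $\tcut$ of an extremal is the supremum of the $T$ such that it is time-minimal on $[0,T]$.
\end{definition}

\section{Geometric analysis of the extremals}\label{s3}
\subsection{Latitude and longitude}
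Write $q=e^r(\cos\psi\cos\theta,\cos\psi\sin\theta,\sin\psi)$ with $\theta(0)=0$, and set
\[
Z=\sin^2\psi,\qquad a=\kappa\sin\psi\cos\psi,\qquad s(t)=\int_0^tZ\,d\tau,\qquad\zeta=\Gamma/\kappa\notin[0,1].
\]
After a rotation of the control, the system becomes
\begin{equation}\label{sph}
\dot\psi=a+v,\qquad\dot\theta=w\tan\psi,\qquad r=r_0-\Gamma t+\kappa s,\qquad v^2+w^2\leq1 .
\end{equation}
The momenta $p_\theta$ and $p_r=\langle\mathbf p,q\rangle$ are first integrals. With $p=p_\psi$ and $\mu=\kappa p_r$, we have $H=h-\mu\zeta$, where
\begin{equation}\label{ham}
h=\mu Z+ap+Q,\qquad Q=(p^2+p_\theta^2\tan^2\psi)^{1/2}.
\end{equation}

\begin{lemma}\label{types}
\begin{enumerate}
\item An extremal with $p_\theta\neq0$ avoids the axis, and either $Q$ never vanishes or $\psi\equiv0$.
\item Along an extremal with $p_\theta=0$, $\theta$ is locally constant off the axis.
\item On the axis, $H=-\gamma_+p_r+Q$, $h=\mu+Q$ and $(\mu,Q)\neq(0,0)$. If $Q\neq0$ there, the extremal crosses the axis transversally with continuous velocity, so that $\theta$ jumps by $\pi$.
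\end{enumerate}
\end{lemma}
\begin{proof}
1. The momentum $p_\theta=xp_y-yp_x$ vanishes on the axis. If $Q$ vanishes once, then $\psi=p=0$ at that time and $h=0$. By (\ref{ham}), $Q\leq CQ^2$ along the extremal, so $Q\equiv0$ by continuity.

2. Where $p\neq0$ we have $w=0$. The adjoint equation is
\begin{equation}\label{adj}
\dot p=-\mu\sin2\psi-a_\psi p .
\end{equation}
At almost every time where $p=0$ it gives $\psi=0$, because then $\mu\neq0$. Hence $\dot\theta=0$ almost everywhere.

3. On the axis $p_r=zp_z$ and $Q=|z|(p_x^2+p_y^2)^{1/2}$. Where $Q\neq0$, the control is continuous and of norm one.
\end{proof}

\begin{definition}
An extremal is rotating if $p_\theta\neq0$ and $Q>0$.
\end{definition}

Rotating extremals are analytic and defined for all times. They are the only extremals whose longitude varies off the axis. Up to the reflection $\theta\mapsto-\theta$ we normalize $p_\theta=1$. Then $\dot\theta=\tan^2\psi/Q$, and $\theta$ is strictly increasing.

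\subsection{Integration}
Along a rotating extremal define $\sigma$ by $dt=Q\,d\sigma$, and denote $d/d\sigma$ by a prime. Put $N=h-\mu Z$. Since $N=Q+ap$ and $\psi'=aQ+p$,
\begin{equation}\label{pm}
N\pm\psi'=(1\pm a)(Q\pm p).
\end{equation}
Thus, for given $h$ and $\mu$, the pair $(\psi,\psi')$ determines $p$. Multiplying the two relations gives
\begin{equation}\label{newton}
\psi'^2=D(\psi):=N^2-(1-a^2)\tan^2\psi,\qquad\psi''=\tfrac12D_\psi .
\end{equation}
The second equation holds everywhere because $\{\psi'\neq0\}$ is dense in phase space. In the variable $X=\cot^2\psi$ we get
\begin{equation}\label{cubic}
\begin{gathered}
X'^2=4P(X),\qquad X''=2P_X(X),\qquad\theta'=1/X,\\
P(X)=X(1+X)^2D=X(hX+h-\mu)^2+\kappa^2X-(X+1)^2 .
\end{gathered}
\end{equation}
Note that $P(0)=-1$ and that the coefficient of $X^3$ is $h^2\geq0$. If $|\kappa|\geq2$, an extremal may cover only a bounded interval of $\sigma$. When convenient, we continue $\psi$ and $\theta$ to all $\sigma$ by (\ref{newton}) and (\ref{cubic}).

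If $\psi$ is not constant, a zero of $\dot\psi$ is called a \emph{turning point}. There $X$ is a simple positive root of $P$. The turning point is \emph{inner} if $X$ has a minimum $\alpha$, and \emph{outer} if $X$ has a maximum $\beta$. In the outer case $P$ has a root $\alpha\in\,]0,\beta[$, and
\begin{equation}\label{oval}
P=(X-\alpha)(\beta-X)L(X),
\end{equation}
where $L$ is affine with slope $-h^2$ and $L(\beta)>0$. We then speak of an \emph{oval}. A solution of (\ref{newton}) with a turning point is an oval, or a separatrix with a single inner turning point, or a symmetric periodic oscillation across the equator.

\subsection{Maxwell times}
\begin{definition}
For a rotating extremal, $t_h$ is the first $t>0$ such that $(\psi,p)(t)=-(\psi,p)(0)$, and $t_\pi$ is the time at which $\theta=\pi$. They are infinite if no such time exists. We set $t_M=\min(t_h,t_\pi)$. A \emph{short arc} is the restriction of a rotating extremal to $[0,T]$, with $0<T<t_M$.
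\end{definition}

The zeros of $\psi$ are simple, and $|p|=h$ at each of them. Hence $t_h$ is finite exactly when $\psi$ has two zeros. It is then the time between consecutive zeros, and $(\psi,p)(t+t_h)=-(\psi,p)(t)$ for all $t$. In particular $t_h\in\,]0,+\infty]$ depends continuously on the initial data. Short arcs therefore form an open set of parameters $e=(\psi_0,p(0),\mu,T)$. We write $\theta(e)\in\,]0,\pi[$ for the final longitude.

The next proposition is essentially the argument of \cite[Sections 4.2 and 5.2]{BS}.

\begin{proposition}\label{maxwell}
If $T>t_M$, then $q(T)$ is interior to $A_T$, and $q$ is not time-minimal on $[0,T]$.
\end{proposition}
\begin{proof}
If $T>t_\pi$, replace $q$ on $[0,t_\pi]$ by its mirror image. If $T>t_h$, choose $\varepsilon\in\,]0,T-t_h[$ with $\dot\psi(\varepsilon)\neq0$. On $[\varepsilon,\varepsilon+t_h]$, use instead the half period of $(\psi,p)$ which leaves the latitude $\psi(\varepsilon)$ in the opposite direction. The increments of $s$ and $\theta$ are unchanged, since $\dot s$ and $\dot\theta$ have period $t_h$.

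In both cases $q(T)$ is reached in time $T$ by a non-analytic trajectory whose longitude varies off the axis. This trajectory is not extremal, and proposition \ref{pmp} applies.
\end{proof}

\section{Conjugate points}\label{s4}
\subsection{Signs of finite parts}
Consider a short arc with $\psi$ non-constant. Let $F$ be a polynomial of degree at most two which vanishes at those ends of the arc that are turning points. We set
\[
\ell(F)=\fp\int\frac{F(X)}{P(X)}\,d\sigma ,
\]
the integral being taken along the arc. The integrand is regular at the equator, where $h\neq0$. At an interior turning point it is even, with at most a double pole, so it has no residue. The Hadamard finite part is thus the increment of a meromorphic primitive, and is invariant under analytic changes of parameter. If $F$ vanishes at all turning points, $\ell(F)$ is an ordinary integral against a positive weight.

\begin{lemma}\label{signs}
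A short arc has at most one inner and at most one outer turning point. If it has an interior inner turning point, then $\ell(P/(X-\alpha))<0$. If it has an interior outer turning point, then $\ell(P/(\beta-X))<0$.
\end{lemma}
\begin{proof}
Use as parameter the longitude $\theta$, counted from an inner turning point of the solution of (\ref{newton}). Let $\varphi$ be the odd square root of $1-\alpha/X$ with $c=\varphi_\theta(0)>0$. Since $P(0)=-1$, we can write $P/(X-\alpha)=h^2X^2+bX+1/\alpha$. Then (\ref{cubic}) gives $\varphi_\theta^2+\varphi^2=1+\alpha^2(h^2X+b)$, and hence
\[
\varphi_{\theta\theta}+\varphi=\alpha h^2X^2\varphi .
\]
Let $\theta_e\leq+\infty$ be the longitude at which the equator is reached. The right-hand side is non-negative while $\varphi\geq0$, so variation of constants yields
\begin{equation}\label{sturm}
\varphi(\theta)\geq c\sin\theta\qquad\text{for }0\leq\theta\leq\min(\pi,\theta_e).
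\end{equation}
The longitude therefore increases by at least $\pi$ over one period of an oval. For an oscillation across the equator, (\ref{pm}) and $T<t_h$ show that the arc covers less than one period of $X$. This proves the first assertion.

Let the arc be $[-b_0,b_1]$, with $b_0,b_1>0$ and $b_0+b_1<\min(\pi,2\theta_e)$. We have
\[
\ell\Big(\frac P{X-\alpha}\Big)=\fp\int_{-b_0}^{b_1}\frac{d\theta}{\varphi^2}.
\]
If $b_0,b_1\leq\theta_e$, then by (\ref{sturm}) this is at most $-c^{-2}(\cot b_0+\cot b_1)<0$. Otherwise, say $b_1>\theta_e$. The function $\varphi^2$ is symmetric about $\theta_e$ and increasing on $[0,\theta_e]$. Sliding the interval to the left thus increases the integral, at the rate $\varphi^{-2}(b_0)-\varphi^{-2}(2\theta_e-b_1)>0$. We slide until $b_1=\theta_e$ and apply the previous case.

For an outer turning point, the integral of $d\sigma/(\beta-X)$ along the arc is smaller than its value over a full period. Since $L$ is non-increasing, this value is at most
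\[
L(\beta)^{-1/2}\;\fp\int_\alpha^\beta\frac{dX}{(\beta-X)^{3/2}(X-\alpha)^{1/2}}=0.\qedhere
\]
\end{proof}

Let $W$ be the space of affine functions of $X$ which vanish at the ends that are turning points. On $W$, put $B(\nu_1,\nu_2)=\ell(\nu_1\nu_2)$.

\begin{lemma}\label{signature}
The form $B$ is non-degenerate. It is positive definite if there is no interior turning point. It has signature $(1,1)$ if there is exactly one turning point and this point is interior.
\end{lemma}
\begin{proof}
The case without interior turning point is clear.

Suppose that the only turning point is interior and inner. Then $B(X-\alpha,X-\alpha)>0$. Put $S=P/(X-\alpha)$. We use its Markov--Luk\'acs decomposition. If $P$ has a next root $\beta>\alpha$, let $\nu=\sqrt{S(\alpha)}\,(\beta-X)/(\beta-\alpha)$. Then $S-\nu^2=C(X-\alpha)(\beta-X)$, and $C\geq0$ because $S_X(\beta)\leq0$. If there is no such root, let $\nu=\sqrt{S(\alpha)}-|h|(X-\alpha)$. Then $S-\nu^2=C(X-\alpha)$, and evaluation at the zero of $\nu$ gives $C\geq0$. In both cases $B(\nu,\nu)\leq\ell(S)<0$.

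The remaining cases concern ovals. Put $\nu_1=X-\alpha$, $\nu_2=\beta-X$ and $B_{ij}=\ell(\nu_i\nu_j)$ when this is defined. We have $B_{12}>0$, and $L=c_1\nu_1+c_2\nu_2$ with $c_1,c_2>0$. Lemma \ref{signs} gives
\[
c_1B_{11}+c_2B_{12}<0,\qquad\text{respectively}\qquad c_1B_{12}+c_2B_{22}<0,
\]
if there is an interior outer, respectively inner, turning point. If the only turning point is interior and outer, then $B_{11}<0<B_{22}$. If one turning point is interior and the other is an end, then $W$ is a line on which $B<0$. If both are interior, the two inequalities give $B_{11}B_{22}>B_{12}^2$.
\end{proof}

\subsection{The Jacobi equation}
The \emph{data} of a trajectory on $[0,T]$ are $d=(\psi_0,\psi_1,T,s(T))$, where $\psi_1=\psi(T)$. We denote by $E(e)$ the data of a short arc $e$.

Vary $p(0)$ and $\mu$. Let $\eta=\delta\psi$ and $\delta s$ be the variations at fixed time, so that $\eta(0)=0$ and $\delta\dot s=Z_\psi\eta$. Put $n(Z)=\delta h-Z\,\delta\mu$. We have $\dot\eta=h_{p\psi}\eta+h_{pp}\delta p$ and $n=h_\psi\eta+h_p\delta p$, whence
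\begin{equation}\label{wronsk}
\dot\psi\dot\eta-\ddot\psi\eta=h_{pp}\,n,\qquad h_{pp}=\tan^2\psi/Q^3 .
\end{equation}
We identify an affine function $\nu$ of $Z$ with the affine function $(1+X)\nu$ of $X$. Since $h_{pp}\,dt/\dot\psi^2=(1+X)^2d\sigma/P$, equation (\ref{wronsk}) gives, whenever $n,\nu\in W$,
\begin{equation}\label{jac}
B(n,\nu)=\Big[\nu(Z)\frac{\eta}{\dot\psi}-\nu_Z\,\delta s\Big]_0^T .
\end{equation}
If instead $\psi$ is constant, then $\psi\neq0$ and the Jacobi equation is
\begin{equation}\label{equil}
\ddot\eta+K\eta=-h_{pp}Z_\psi\,\delta\mu,\qquad K=-2P_{XX}(X_0)/Q^2,
\end{equation}
where $K$ is found by linearizing (\ref{cubic}) at $X_0=\cot^2\psi_0$.

\begin{proposition}\label{local}
The map $E$ is a local analytic diffeomorphism on the set of short arcs, and
\begin{equation}\label{liouville}
d\theta(e)=h\,dT-\mu\,ds-p(T)\,d\psi_1+p(0)\,d\psi_0 .
\end{equation}
\end{proposition}
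\begin{proof}
Suppose that $\eta(T)=\delta s(T)=0$, and first that $\psi$ is not constant. By (\ref{wronsk}), $n\in W$. By (\ref{jac}), $B(n,\cdot)=0$, so $n=0$ by lemma \ref{signature}. Hence $\delta\mu=0$, $\eta=C\dot\psi$ and $\delta s(T)=C(Z(T)-Z(0))$. If $C\neq0$, both ends are turning points at the same value of $X$, contrary to lemma \ref{signs}. So $\eta=0$, and then $\delta p=0$.

If $\psi$ is constant, then $P=(X-X_0)^2(h^2X-X_0^{-2})$. Thus $K\leq4/(QX_0)^2=4\dot\theta^2$, and $KT^2<4\pi^2$. The function $\eta$ vanishes at both ends and has mean zero, so (\ref{equil}) gives $\int\dot\eta^2=K\int\eta^2$. Wirtinger's inequality forces $\eta=0$, and then $\delta p=\delta\mu=0$.

Formula (\ref{liouville}) expresses the invariance of $p\,d\psi+\mu\,ds+p_\theta\,d\theta$ under the flow of $h$, which is homogeneous of degree one in the momenta.
\end{proof}

\section{The accessibility set in fixed time}\label{s5}
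\subsection{Latitude paths}
A \emph{path} is a Lipschitz function $\psi:[0,T]\to[-\pi/2,\pi/2]$ such that $v=\dot\psi-a$ lies in $[-1,1]$. Paths are exactly the latitudes of trajectories. For data $d$ realized by some path, let $\Theta(d)\in[0,\pi]$ be the largest final longitude of a trajectory with these data. If the path avoids the poles, we may multiply $w$ by any constant in $[-1,1]$. If it meets a pole, we may rotate the rest of the trajectory. Therefore
\begin{equation}\label{access}
A_T=\Big\{(r_1,\psi_1,\theta_1):\ |\theta_1|\leq\Theta\Big(\psi_0,\psi_1,T,\frac{r_1-r_0+\Gamma T}{\kappa}\Big)\Big\}.
\end{equation}

A path is \emph{regular} if $|v|<1$ and $\sin2\psi\neq0$ hold together on a set of positive measure. Let $\Omega$ be the set of data of regular paths with $|\psi_0|,|\psi_1|<\pi/2$ and $\psi_0+\psi_1\neq0$.

\begin{lemma}\label{omega}
The set $\Omega$ is open. It meets in an interval every line on which $\psi_0$, $\psi_1$ and $s-\zeta T$ are constant.
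\end{lemma}
\begin{proof}
We may solve $\dot\psi=a+v$ on $\mathbb R$, since folding a solution at $\pm\pi/2$ gives a path with the same $s$. Given a regular path, choose a set $J$ of positive measure on which $|v|\leq1-\varepsilon$ and $\sin2\psi\neq0$. A covector annihilating the variations of $(\psi_1,s)$ due to variations of $v$ on $J$ yields a solution of (\ref{adj}) vanishing on $J$. Then $\mu=0$ and $p\equiv0$. So two bounded variations $v_1,v_2$ supported in $J$ have independent effects. Apply the implicit function theorem to the controls $(1-\delta)(v+c_1v_1+c_2v_2)$, with time rescaled to $[0,1]$. It shows that all nearby data are realized with $|v|\leq1-\delta$ for some $\delta>0$. Such paths are regular, so $\Omega$ is open.

On one of the lines in question, $r_1-r_0$ is fixed. Parameterize by $r$ the corresponding paths with $|v|\leq1-\delta$. The bounds on $d\psi/dr$ depend only on $\psi$, so this class is stable under maximum and minimum. Two elements $\chi_1\leq\chi_2$ are joined by $\max(\chi_1,\min(\chi_2,\xi))$, where $\xi$ is the solution with $v=0$ whose initial value runs from $-\pi/2$ to $\pi/2$. Hence the class is connected. The duration is a continuous function on it, and the claim follows.
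\end{proof}

The reflection $\psi\mapsto-\psi$ preserves paths and short arcs. So does time reversal, provided that the signs of $\Gamma$ and $\gamma_+$ are changed; these signs play no role in sections \ref{s3} to \ref{s5}. When $\psi_0+\psi_1\neq0$ we can thus assume
\begin{equation}\label{order}
\psi_0\geq\psi_1>-\psi_0 .
\end{equation}
A path cannot descend to a latitude where $a\geq1$. Since $a$ is odd, (\ref{order}) implies
\begin{equation}\label{strip}
|a|<1\ \text{ on }[\psi_1,-\psi_1]\quad\text{if }\psi_1<0 .
\end{equation}
A \emph{top path} consists of an arc with $v=1$, a rest at the north pole and an arc with $v=-1$, any of which may be absent.

\begin{lemma}\label{rearr}
Assume (\ref{order}).
\begin{enumerate}
\item Every path can be rearranged into a path bounded below by $\min(0,\psi_1)$, with the same data and the same distribution of $(|\psi|,|v|)$.
\item A top path maximizes $s$ among paths with the same $\psi_0,\psi_1,T$.
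\end{enumerate}
\end{lemma}
\begin{proof}
1. If $\psi_1\geq0$, take $|\psi|$. If $\psi_1<0$, let $t_2$ be the first time at which $\psi=\psi_1$, and $t_1$ the last zero before $t_2$. Replace $\psi$ by $|\psi|$ on $[0,t_1]$. Remove the loop on $[t_2,T]$, and insert its absolute value at a time of $[0,t_1]$ where the latitude is $|\psi_1|$.

2. Let $\psi$ be the top path and $\chi$ a rearranged competitor. Forward and backward comparison give $\chi\leq\psi$, which suffices if $\psi_1\geq0$. Let $\psi_1<0$. For $b>|\psi_1|$ we have $\{|\chi|\geq b\}\subset\{\psi\geq b\}$. For $0<b\leq|\psi_1|$, both paths have to cross $]-b,b[$. By (\ref{strip}), $\psi$ visits this strip only once, at maximal speed. Hence $|\psi|$ spends at least as much time as $|\chi|$ above every level.
\end{proof}

\subsection{A compactness property}
\begin{lemma}\label{compact}
Let $e_j$ be short arcs with $E(e_j)\to d\in\Omega$ and $\sup_j\theta(e_j)<\pi$. Then a subsequence converges to a short arc.
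\end{lemma}
\begin{proof}
If $(p_j(0),\mu_j)$ has a convergent subsequence, the limit is an extremal with $p_\theta=1$. Since $\psi_0+\psi_1\neq0$, it is rotating and $T\neq t_h$. By continuity $T\leq t_h$ and $\theta(T)<\pi$, so it is short.

Otherwise we normalize the adjoint vectors and obtain a limit extremal with $p_\theta=0$ and data $d$. We show that its value of $s$ is minimal or maximal for the given $\psi_0,\psi_1,T$. This contradicts the openness of $\Omega$.

Assume (\ref{order}). For large $j$, the arc $e_j$ has no turning point in the southern hemisphere. Indeed, it would then pass the latitude $-\psi_j(0)$ in both directions, or turn there. At one such time $(\psi,\psi')$ would be opposite to its initial value, which is impossible on a short arc. So the limit path is non-negative on some interval $[0,t_1]$, and negative and non-increasing on $]t_1,T]$.

The limit does not meet the axis with $Q\neq0$, for then $\liminf\theta(e_j)\geq\pi$ by lemma \ref{types}. As $|p|=Q$, the function $p$ extends by zero on the axis and satisfies (\ref{adj}) on all of $[0,T]$. Thus the derivative of $\tilde p=p\exp\int a_\psi\,dt$ has the sign of $-\mu\sin2\psi$, and $v=\operatorname{sign}p$ where $p\neq0$.

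\emph{Case $\mu=0$.} Then $v\equiv\pm1$, and there is no other path with these ends and duration.

\emph{Case $\mu<0$.} On $[0,t_1]$, $\tilde p$ is non-decreasing. We get an arc $v=-1$, a rest and an arc $v=1$, each possibly absent. The rest is on the equator, since $v=-1$ does not lead to the north pole. If $\psi_1<0$, then $p(t_1)\leq0$, so the third arc is absent, and $p<0$ after $t_1$. In both situations, forward and backward comparison give $|\chi|\geq|\psi|$ for every competitor $\chi$. So $s$ is minimal.

\emph{Case $\mu>0$.} On $[0,t_1]$ we get an arc $v=1$, a rest and an arc $v=-1$. The rest is at the north pole, since $v=1$ does not lead from $\psi_0>0$ to the equator. After $t_1$, $\tilde p$ is strictly monotone, and $v=1$ is excluded by (\ref{strip}) because $\psi$ is non-increasing. So $\psi$ is a top path, and $s$ is maximal.
\end{proof}

Proposition \ref{local} and lemma \ref{compact} give the following \emph{lifting property}. Let $d(\tau)$ be a curve in $\Omega$ ending at $E(e)$. Its backward lift $e(\tau)$ through $E$, starting from $e$, can be continued as long as $\theta(e(\tau))\leq\theta(e)$.

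\subsection{The boundary of the accessibility set}
\begin{theorem}\label{thA}
Let $\kappa\neq0$ be arbitrary, and let $q$ be a rotating extremal.
\begin{enumerate}
\item Let $0<T<t_M$, and let $e$ be the corresponding short arc. The map $(p(0),\mu)\mapsto q(T)$ has rank two, and $\Theta(E(e))=\theta(e)$. The point $q(T)$ lies on $\partial A_T$, and no other trajectory reaches it in time $T$.
\item If $T>t_M$, then $q(T)$ is interior to $A_T$.
\end{enumerate}
Moreover, all data with $0<\Theta<\pi$ are realized by a rotating extremal with $T\leq t_M$ and $\theta(T)=\Theta$.
\end{theorem}
\begin{proof}
The rank is given by proposition \ref{local}, and assertion 2 by proposition \ref{maxwell}.

Suppose that a trajectory with data $E(e)$ has final longitude in $]\theta(e),\pi[$. Prolong both curves by a small piece of $q$, suitably rotated, so that $\psi_0+\psi_1\neq0$. Multiply the control of the competitor by a constant slightly less than one. For this fixed control, the initial points whose trajectories meet the axis form a null set. Moving the initial point slightly, we get a path $\chi$ which avoids the poles and has $|v|<1$. By proposition \ref{local}, its data are those of a short arc close to $e$, still denoted by $e$, and
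\begin{equation}\label{absurd}
\theta(e)<\int_0^T|\tan\chi|\sqrt{1-v^2}\,dt .
\end{equation}
By symmetry and lemma \ref{rearr}, we may assume (\ref{order}) and $\chi>-\psi_0$. The data $d(\tau)$ of $\chi|_{[0,\tau]}$ then belong to $\Omega$ for $0<\tau\leq T$.

Lift this curve backwards from $e$. Let $h,\mu,p$ be the final values on the arc $e(\tau)$. By (\ref{liouville}), (\ref{ham}) and the Cauchy--Schwarz inequality, we have almost everywhere
\[
\frac{d}{d\tau}\theta(e(\tau))=h-\mu\sin^2\chi-p\,(a+v)=\sqrt{p^2+\tan^2\chi}-pv\geq|\tan\chi|\sqrt{1-v^2}.
\]
So the lift exists on $]0,T]$. Since $\theta(e(\tau))>0$, integration contradicts (\ref{absurd}). Hence $\Theta(E(e))=\theta(e)<\pi$, and $q(T)\in\partial A_T$ by (\ref{access}).

Take any trajectory reaching $q(T)$ in time $T$, and prolong it by $q|_{[T,T']}$ with $T<T'<t_M$. It ends on $\partial A_{T'}$, so it is extremal. It is rotating, hence analytic, hence equal to $q$.

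Finally, if $0<\Theta<\pi$, a maximizing trajectory avoids the axis and ends on $\partial A_T$. It is thus a rotating extremal with $T\leq t_M$.
\end{proof}

For a normal extremal, $\dot q$ is transverse to $\ker\mathbf p$. The rank statement therefore means that the first conjugate time of \cite{BS} is at least $t_M$.

\section{The time-minimal synthesis}\label{s6}
A point of $\partial A_T$ may have been accessible at an earlier time. To detect this, we attach to a short arc with data $(\psi_0,\psi_1,T,s)$ the function
\[
f_T(t)=\Theta\big(\psi_0,\psi_1,t,s+\zeta(t-T)\big).
\]
By (\ref{access}), $q(T)\in A_t$ if and only if $f_T(t)$ is defined and $f_T(t)\geq f_T(T)$. By theorem \ref{thA} and proposition \ref{local}, $f_T$ is analytic near $T$ and
\[
\dot f_T(T)=h-\mu\zeta=H.
\]
Its critical points thus correspond to abnormal arcs. We set $\Delta(T)=\ddot f_T(T)$.

\subsection{Abnormal extremals}
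\begin{lemma}\label{delta}
Consider a short arc with $\psi$ non-constant.
\begin{enumerate}
\item If there is no interior turning point, then $\Delta=0$ when both ends are turning points, and $\Delta<0$ otherwise.
\item If there is exactly one turning point and it is interior, then $\Delta$ has the sign of $\ell((X+m)^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiate the family of short arcs realizing $f_T$. The resulting Jacobi field has $\eta(T)=-\dot\psi(T)$ and $\delta s(T)=\zeta-Z(T)$, and $\Delta=\delta H=n(\zeta)$. By (\ref{wronsk}), $n\in W$. By (\ref{jac}), $B(n,\nu)=-\nu(\zeta)$ for all $\nu\in W$, where $\nu$ is evaluated as a function of $Z$. In particular $\Delta=-B(n,n)$.

1. If both ends are turning points, then $W=0$. Conversely, if $n=0$, then $\eta=C\dot\psi$ and $C(Z(T)-Z(0))=\zeta-Z(T)$. As $\zeta\notin[0,1]$, we have $C\neq0,-1$, so both ends are turning points. We conclude by lemma \ref{signature}.

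2. The function $\zeta-Z$ is identified with $\zeta(X+m)$. Hence $n\neq0$ is $B$-orthogonal to $X+m$. In signature $(1,1)$, the squares of two non-zero orthogonal vectors have opposite signs or both vanish.
\end{proof}

On an abnormal extremal $h-\mu=mh$. With $\lambda=h^2$ and $k=\kappa^2-2$, formula (\ref{cubic}) becomes
\begin{equation}\label{abn}
P=X(X+m)^2(\lambda-V(X)),\qquad V(X)=\frac{X^2-kX+1}{X(X+m)^2}.
\end{equation}
When $\lambda>0$ and the largest root $\alpha$ of $P$ is simple, we put
\[
R(\lambda)=\int_\alpha^\infty\frac{dX}{X\sqrt P},\qquad
I(\lambda)=\fp\int_\alpha^\infty\frac{(X+m)^2}{P^{3/2}}\,dX=-2\frac{dR}{d\lambda}.
\]
The last equality follows by differentiating $R$ written as a contour integral. Here $R$ is the \emph{first return mapping} to the equator, and $I$ is the value of $\ell((X+m)^2)$ over one period of $X$. By lemma \ref{delta}, if $I\leq0$ then $\Delta<0$ on all short arcs of this oscillation.

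\begin{lemma}\label{crit}
If $(\lambda m+1)(\alpha+m)\geq2m+k$, then $I\leq0$.
\end{lemma}
\begin{proof}
With $Y=X+m$ we have $P_X/Y^2=3\lambda-2(\lambda m+1)/Y+(2m+k)/Y^2$. By hypothesis this is non-decreasing for $X\geq\alpha$. Thus $Y^2\leq CP_X$ for some $C>0$, with equality at $\alpha$. It remains to note that $\fp\int_\alpha^\infty P_XP^{-3/2}dX=0$.
\end{proof}

\begin{lemma}\label{small}
For each $\psi_0$ there is $\tau>0$ such that $\Delta<0$ on all short abnormal arcs from $\psi_0$ of duration less than $\tau$. Along any rotating extremal, $\Delta$ is non-decreasing on $]0,t_M[$.
\end{lemma}
\begin{proof}
At most one abnormal rotating extremal from $\psi_0$ has constant latitude. For it $\delta h=Z\delta\mu$, and (\ref{equil}) gives
\[
\Delta=-(\zeta-Z)\,\delta\mu=-h_{pp}^{-1}\int_0^T(\dot\eta^2-K\eta^2)\,dt .
\]
This is negative for small $T$. By lemma \ref{delta}, it remains to consider arcs with a turning point. If $\psi_0=0$, then $\alpha$ is large and lemma \ref{crit} applies.

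Let $\psi_0\neq0$, and place the turning point at $\sigma=0$, with value $X_*$. Then $X$ stays close to $X_0$, and $\lambda=V(X_*)$ is bounded. Also $\sigma=O(\tau)$, because $Q\geq|\tan\psi|$. From $X'''=2P_{XX}X'$ we get, uniformly,
\[
X'=X''(0)\,\sigma\,(1+O(\sigma^2)),\qquad X=X_*+O(\sigma^2).
\]
So there is no second turning point, and $(X+m)^2/P$ is a positive constant times $\sigma^{-2}+O(1)$. If the turning point is interior, the finite part is negative for small $\tau$. Lemma \ref{delta} gives $\Delta<0$.

Finally let $T<T'<t_M$. Concatenation with a rotated copy of $q|_{[T,T']}$ gives
\[
f_{T'}(t+T'-T)\geq f_T(t)+\theta(T')-\theta(T)
\]
for $t$ near $T$, with equality at $t=T$. Hence $\Delta(T')\geq\Delta(T)$.
\end{proof}

Being analytic, $\Delta$ has therefore at most one zero in $]0,t_M[$ along an abnormal rotating extremal, and it is positive after this zero.

\begin{definition}
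For an abnormal rotating extremal, $t_c$ is this zero, or $+\infty$ if there is none. For any rotating extremal $q$, $t_a$ is the infimum of the times $t$ such that $q(t)=\tilde q(t')$ for some $t'<t$ and some abnormal rotating extremal $\tilde q$ from $q_0$, turning in either direction, with $t'\leq t_M(\tilde q)$.
\end{definition}

The time $t_c$ plays the role of the conjugate time of an abnormal extremal \cite{BK}. If $\dot\psi(0)\neq0$, it is the first zero of $\ell((X+m)^2)$. Up to reflection, the extremals $\tilde q$ form a one-parameter family, indexed by $p(0)$.

\subsection{The cut time}
\begin{proposition}\label{nodip}
Let $q$ be a rotating extremal with $H\geq0$, and let $\tau\leq t_M$. If $\Delta<0$ on all short abnormal arcs from $\psi_0$ of duration less than $\tau$, then $\tcut\geq\tau$.
\end{proposition}
\begin{proof}
Otherwise choose $\tcut<T_0<T<\tau$ with $\psi_0+\psi(T)\neq0$. A minimizer to $q(T_0)$, followed by $q|_{[T_0,T]}$, reaches $q(T)$ in a time $t'<T$, and its path is regular. By lemma \ref{omega}, the data defining $f_T(t)$ lie in $\Omega$ for all $t\in[t',T]$.

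Lift this segment backwards from $q|_{[0,T]}$. Along the lift, $f_T(t)=\theta(e(t))$ by theorem \ref{thA}, and $\ddot f_T<0$ wherever $\dot f_T=0$. Since $\dot f_T(T)\geq0$, we get $\dot f_T>0$ for $t<T$. So the lift extends to $t'$, and $f_T(t')<f_T(T)$. This contradicts $q(T)\in A_{t'}$.
\end{proof}

\begin{theorem}\label{thB}
For all parameters, the cut time of a rotating extremal with $H\geq0$ is positive, and
\[
\tcut=\min(t_h,t_\pi,t_a)\quad\text{if }H>0,\qquad
\tcut=\min(t_h,t_\pi,t_a,t_c)\quad\text{if }H=0 .
\]
\end{theorem}
\begin{proof}
Positivity follows from lemma \ref{small} and proposition \ref{nodip}. Put $t_c=+\infty$ if $H>0$. We have $\tcut\leq t_M$ by proposition \ref{maxwell}, and clearly $\tcut\leq t_a$. If $t_c<T<t_M$, then $f_T$ has a local minimum at $T$, so $q(T)$ is accessible earlier. Thus $\tcut\leq t_c$.

Suppose that $t^*=\tcut<\min(t_M,t_c)$. Since $H>0$ or $\Delta(t^*)<0$, there is $\varepsilon>0$ such that $f_T<f_T(T)$ on $[T-\varepsilon,T[$ for all $T$ near $t^*$. For such $T>t^*$, the point $q(T)$ is accessible before time $T$, hence before $T-\varepsilon$. By lower semicontinuity,
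\begin{equation}\label{jump}
t':=T_{\min}(q(t^*))\leq t^*-\varepsilon .
\end{equation}
On the other hand $T_{\min}(q(T))=T$ for $T<t^*$. So $q(t^*)\in\partial A_{\leq t'+\varepsilon/2}$, and a minimizer $\tilde q$ to this point is abnormal by proposition \ref{pmp}.

By lemma \ref{types}, an abnormal extremal has $Q\neq0$ on the axis. If it is not rotating, it therefore stays in the meridian plane of $q_0$. As $0<\theta(t^*)<\pi$, the extremal $\tilde q$ is rotating, and $t'\leq t_M(\tilde q)$ by proposition \ref{maxwell}. Hence $t_a\leq t^*$.
\end{proof}

\subsection{The threshold}
We now decide when $t_a$ and $t_c$ can be dropped. The criterion is analogous to the monotonicity of the first return mapping used in \cite{BCST} for metrics of revolution, but it involves only the abnormal extremals:
\[
\text{(M)}\qquad V_X<0\ \text{ for all }X>0,\qquad\text{and}\qquad dR/d\lambda\geq0\ \text{ for all }\lambda>0 .
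\]
Since $V\to0$ at infinity, (M) implies $V>0$, that is, $k<2$.

\begin{lemma}\label{fail}
If $k<2$ and (M) fails, there is $\lambda>0$ such that $P$ has a single positive root, this root is simple, $R<\pi$ and $I>0$.
\end{lemma}
\begin{proof}
If $2\lambda m\geq1$, then $(P+1)/X=\lambda(X+m)^2-X+k$ is increasing. Hence $P>X/\alpha-1$ for $X>\alpha$, and
\[
R<\int_\alpha^\infty\frac{dX}{X\sqrt{X/\alpha-1}}=\pi .
\]
Let $\lambda_*$ be the largest critical value of $V$, or $0$ if there is none. For $\lambda>\lambda_*$, $P$ has a single positive root, which is simple. If $R\geq\pi$ somewhere on $]\lambda_*,\infty[$, the bound above yields a larger $\lambda$ with $R<\pi$ and $dR/d\lambda<0$. This happens whenever $V$ has a critical point, because $R\to\infty$ as $\lambda\downarrow\lambda_*$, owing to the multiple root. In the remaining case $V_X<0$ and $R<\pi$ everywhere, and the failure of (M) gives $I>0$ somewhere.
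\end{proof}

\begin{proposition}\label{threshold}
For each $m\in\,]0,2]$ there is $\kappa_*(m)\in\,]\sqrt2,2[$ such that (M) holds if and only if $|\kappa|\leq\kappa_*(m)$. Moreover $\kappa_*(m)\to\sqrt2$ as $m\to0$.
\end{proposition}
\begin{proof}
\emph{Small $k$.} Direct computations give, with $\lambda=V(\alpha)$ in the second line,
\begin{align*}
-X^2(X+m)^3V_X&=X^3-(2k+m)X^2+3X+m,\\
\alpha(\alpha+m)\big[(\lambda m+1)(\alpha+m)-2m-k\big]&=\alpha^3+m(\alpha^2-m\alpha+1)-k\alpha(\alpha+2m).
\end{align*}
As $m\leq2$, there is $k_0>0$ such that both right-hand sides are positive on $]0,\infty[$ for $k\leq k_0$. By lemma \ref{crit}, (M) holds for $-2\leq k\leq k_0$.

\emph{Convexity.} Suppose that (M) holds for $k_1$ and $k_2$, and let $k$ lie between them. Since $V$ is affine in $k$, we have $V_X<0$. Fix $\alpha>0$, and take $\lambda=V(\alpha)$ for each value of $k$. Then $P$ is affine in $k$, so $\hat P=P/P_X(\alpha)$ is a convex combination $c\hat P_1+(1-c)\hat P_2$ of the corresponding polynomials for $k_1,k_2$. By convexity,
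\[
\hat P^{-3/2}\leq c\hat P_1^{-3/2}+(1-c)\hat P_2^{-3/2},
\]
and the difference is integrable at $\alpha$. Hence $I\leq0$. So the values of $k$ satisfying (M) form an interval.

\emph{The end point.} For $k$ close to $2$ we have $V(1)<V(2)$, so the upper end $k_*$ of this interval is less than $2$. The conclusion of lemma \ref{fail} is stable under a small change of $k$, and it contradicts (M). Hence (M) holds at $k_*$. We put $\kappa_*=\sqrt{k_*+2}$.

\emph{Small $m$.} Fix $k>0$ and first take $m=0$, so that $P=\lambda X^3-X^2+kX-1$. We use $\fp\int P_XP^{-3/2}dX=0$ and substitute $X=\lambda^{-1/3}\xi$. As $\lambda\to\infty$,
\[
3\lambda^{4/3}I=\lambda^{1/3}\;\fp\int_\alpha^\infty\frac{2X-k}{P^{3/2}}\,dX\longrightarrow
-k\;\fp\int_1^\infty\frac{d\xi}{(\xi^3-1)^{3/2}}=k\int_1^\infty\frac{(\xi^2-1)\,d\xi}{(\xi^3-1)^{3/2}}>0 .
\]
Fix a large $\lambda$. By continuity $I>0$ for all small $m$, and (M) fails.
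\end{proof}

\begin{theorem}\label{thC}
\begin{enumerate}
\item If $|\kappa|\leq\kappa_*(m)$, in particular if $|\Gamma-\gamma_+|\leq\sqrt2$, then every rotating extremal with $H\geq0$ has
\[
\tcut=\min(t_h,t_\pi).
\]
\item If $|\kappa|>\kappa_*(m)$, there are an initial point and a normal rotating extremal with $\tcut=t_a<\min(t_h,t_\pi)$. Its cut point is interior to $\bigcup_tA_t$, and $T_{\min}$ is discontinuous there.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Here $|a|<1$, so $N=Q+ap>0$. An abnormal rotating extremal has $N=\mu(\zeta-Z)$, so $\lambda=\mu^2\zeta^2>0$. By (M), it oscillates across the equator and $I\leq0$. Thus $\Delta<0$ on all short abnormal arcs, and proposition \ref{nodip} applies with $\tau=t_M$.

2. We first construct a short abnormal arc with $\Delta>0$. Let $\lambda>0$, and start at a simple positive root of (\ref{abn}). There $V>0$, that is, $|a|<1$. So we can choose $p$ with $\dot\psi=0$, and then $\mu$ with $H=0$. This abnormal extremal has parameter $\lambda$, and $N>0$ along it.

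If $|\kappa|<2$, take $\lambda$ from lemma \ref{fail}. As $Q\leq N/(1-|a|)$ is bounded, the extremal covers all values of $\sigma$. Take a half period centered at a turning point, and shorten it slightly. This arc is short and has $\ell((X+m)^2)>0$, so $\Delta>0$.

If $|\kappa|\geq2$, take $\lambda$ small. Then $P$ has the form (\ref{oval}), where $\alpha$ and $\beta$ tend to the roots of $X^2-kX+1$ as $\lambda\to0$, and $L(X)=1/(\alpha\beta)-\lambda X$. Start at the turning point from which $\psi$ moves in the direction of $a$. The identity $Q(N+a\psi')=N^2+a^2\tan^2\psi$ shows that $Q$ stays bounded. So the other turning point is reached in finite time, with
\[
\theta=\int_\alpha^\beta\frac{dX}{2X\sqrt P}\leq\frac{\pi}{2\sqrt{\alpha\beta L(\beta)}}<\pi .
\]
This arc is short, and $\Delta=0$ by lemma \ref{delta}. A slightly longer arc has $\Delta>0$.

In both cases $f_T$ has a non-degenerate local minimum at $T$. For $t$ slightly larger than $T$, the short arc realizing $f_T(t)$ has $H>0$. The value $f_T(t)$ is also taken before $T$, so this arc is not time-minimal. By theorem \ref{thB}, its extremal has $0<\tcut=t_a<t_M$. The cut point is interior to $\bigcup_tA_t$ because the exponential mapping has rank three there. The discontinuity is (\ref{jump}).
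\end{proof}

\noindent\textbf{Geometric interpretation}:\\
Below the threshold, rotating extremals are cut only on the antipodal cone $\psi=-\psi_0$ and on the opposite half-plane $\theta=\pi$. Above it, further cut points appear, and all of them lie on the surface swept by the abnormal extremals. For the role of abnormal extremals in planar Zermelo problems with a strong current, see \cite{BCGW}. Here they already produce jumps of the minimum time when the current on the sphere is weak, for $\kappa_*<|\kappa|<2$.

\subsection{Description of the minimizers}
A \emph{polar trajectory} moves with full control in the meridian half-plane of $q_0$ to the half-axis on the side given by the sign of $\psi_0+\psi_1$. It then relaxes along the axis, possibly for zero time, and moves with full control to $q_1$ in the meridian half-plane of $q_1$.

\begin{corollary}
Let $q_1$ be an accessible point off the axis, with $0<|\theta_1|<\pi$ and $\psi_1\neq-\psi_0$. Then there is exactly one time-minimal trajectory to $q_1$. It is polar if $\kappa<0$ and a polar trajectory reaches $q_1$. Otherwise it is, up to reflection, a short arc with $H\geq0$.
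\end{corollary}
\begin{proof}
A rotating minimizer is short by proposition \ref{maxwell}, and is then the only minimizer by theorem \ref{thA}. For the other minimizers we assume (\ref{order}); if $\psi_1>|\psi_0|$, the two ends exchange their roles in the rearrangements.

By lemma \ref{types}, a non-rotating minimizer meets the axis with $Q=0$. So $h=\mu\neq0$ and $|p|+ap=\mu\cos^2\psi$. It follows that $\mu>0$ and that $v$ does not switch off the axis. Also $H=-\mu\gamma_+/\kappa\geq0$ gives $\kappa<0$. Its rearranged path meets a pole, so it is again the latitude of such a minimizer. Since it avoids the south pole, it is a top path. If the original path visited the south pole, the rearranged one would descend and later climb, which a top path reaching the pole does not do. Hence the minimizer is polar, and it is determined by its duration.

Conversely, let $\kappa<0$, and let a polar trajectory reach $q_1$ with data $(\psi_0,\psi_1,T,s)$. It moves through the latitude $\psi_0$ in both directions, so $|a(\psi_0)|<1$. A path with the same ends and duration $t'<T$ can thus be lengthened by a rest at $\psi_0$. By lemma \ref{rearr}, its value $s'$ is at most $s$. Then $-\Gamma t'+\kappa s'>-\Gamma T+\kappa s$, so it does not lead to $q_1$.
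\end{proof}

\noindent\textbf{Remark}: Targets with $\theta_1=0$ or on the axis belong to the single-input problem of \cite{SKJ,BCS}. For $\theta_1=\pi$, the minimum time is the limit of its values as $\theta_1\uparrow\pi$, because $T_{\min}$ is lower semicontinuous and, by (\ref{access}), non-decreasing in $|\theta_1|$. We do not list the minimizers with $p_\theta=0$ that end on this half-plane.

\begin{thebibliography}{99}
\bibitem{AS} A. A. Agrachev and Yu. L. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, Berlin, 2004.
\bibitem{BBG} D. Barilari, U. Boscain and J.-P. Gauthier, \emph{On 2-step, corank 2 nilpotent sub-Riemannian metrics}, arXiv:1105.5766.
\bibitem{BCST} B. Bonnard, J.-B. Caillau, R. Sinclair and M. Tanaka, \emph{Conjugate and cut loci of a two-sphere of revolution with application to optimal control}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1081--1098.
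\bibitem{BCS} B. Bonnard, M. Chyba and D. Sugny, \emph{Time-minimal control of dissipative two-level quantum systems: The generic case}, IEEE Trans. Automat. Control 54 (2009); arXiv:0809.4138.
\bibitem{BCGW} B. Bonnard, O. Cots, J. Gergaud and B. Wembe, \emph{Abnormal geodesics in 2D-Zermelo navigation problems in the case of revolution and the fan shape of the small time balls}, arXiv:2201.03831.
\bibitem{BK} B. Bonnard and I. Kupka, \emph{Th\'eorie des singularit\'es de l'application entr\'ee/sortie et optimalit\'e des trajectoires singuli\`eres dans le probl\`eme du temps minimal}, Forum Math. 5 (1993), 111--159.
\bibitem{BSS} B. Bonnard, N. Shcherbakova and D. Sugny, \emph{The smooth continuation method in optimal control with an application to quantum systems}, ESAIM Control Optim. Calc. Var. 17 (2011), 267--292.
\bibitem{BS} B. Bonnard and D. Sugny, \emph{Time-minimal control of dissipative two-level quantum systems: The integrable case}, SIAM J. Control Optim. 48 (2009); arXiv:0809.4130.
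\bibitem{LPZ} L. V. Lokutsievskiy, A. N. Pechen and M. I. Zelikin, \emph{Time-optimal state transfer for an open qubit}, arXiv:2401.10099.
\bibitem{Mal} E. Malvetti, \emph{Optimal control of a Markovian qubit with unitary control}, arXiv:2404.09279.
\bibitem{Sach} Yu. L. Sachkov, \emph{Introduction to geometric control}, arXiv:1903.00211.
\bibitem{SKJ} D. Sugny, C. Kontz and H. R. Jauslin, \emph{Time-optimal control of a two-level dissipative quantum system}, Phys. Rev. A 76 (2007); arXiv:0708.3794.
\bibitem{WWG} R. Wei\ss, S. Wimberger and D. Gu\'ery-Odelin, \emph{Cooperative control of dissipative qubits: steering along the fastest dissipative contraction}, arXiv:2606.30073.
\end{thebibliography}

\end{document}
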